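\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}

\title{Local Linear Smoothing of Functional Data in High Dimensions:\\
A Short Proof of the Concentration Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pooled local linear smoothers are the standard estimators of mean and covariance functions from noisy, discretely sampled curves. \citet{guo2025} gave sub-Gaussian-type concentration inequalities for them in the $L_2$ and supremum norms, and deduced elementwise maximum rates that describe the passage from sparse to dense sampling in high dimensions. We give a short proof that treats both estimators and all sampling frequencies at once. The only concentration result it uses is the scalar Bernstein inequality, applied over subjects. The main device is to truncate the pointwise error at one, after which it is dominated by linear statistics on the whole sample space. Our design hypothesis is weaker than the original one, and our supremum-norm bounds are sharper. The $L_2$ bounds are obtained when the effective sample size exceeds a multiple of $\log(1/h)$, where $h$ is the bandwidth. A counterexample shows that this condition, absent from the original statements, cannot be omitted.
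\end{abstract}

\section{Introduction}\label{sec:intro}

Most analyses of functional data begin by estimating a mean function and a covariance function. When each of $n$ curves is recorded with noise at about $T$ random times, the usual method pools the subjects and applies a local linear smoother with bandwidth $h$ \citep{yao2005,li2010}. Its accuracy improves with $T$ until $T$ is of order $n^{1/4}$, at which point the parametric rate is reached \citep{zhang2016}.

When every subject contributes $p$ curves and $p$ is large, one needs tail bounds that survive a union bound over $p$ means and $p^2$ covariances. The main result of \citet{guo2025} is that the stochastic error has tails of the form
\[
\exp\{-c\,n(1\wedge Th)^d\delta^2\},\qquad 0<\delta\le1,
\]
with $d=1$ for a mean and $d=2$ for a covariance. The bound has a constant prefactor in the $L_2$ norm and a polynomial one in the supremum norm. Their proof is carried out separately for the two estimators. It splits the kernel sums into signal and noise, conditions on several auxiliary events, controls the local design matrix by inequalities for suprema of empirical processes, and passes from tails to moments and back.

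The closest other work is \citet{petersen2024}, whose $L_2$ analysis uses a Bernstein inequality in Hilbert space. He allows more heterogeneous sampling and places no limit on how the times of one curve may cluster. His rates, however, contain an additional term, of order $\log p/(nh)$ for the mean with equal weight per subject, so they do not contain the result above. \citet{shimizu2024} proves uniform consistency of kernel smoothers for clustered data in the regime corresponding to $Th=O(1)$.

This paper gives a short proof of the four theorems in Section~3 of \citet{guo2025}, with one necessary correction. It makes three contributions.

\begin{itemize}
\item First, we reduce the theorems to a single moment bound for the contribution of one subject. The pointwise error, truncated at one, is at most a constant times the largest of at most twelve centered kernel averages, whether or not the local design matrix is invertible. Jensen's inequality then gives the $L_2$ bound. One bracketing step gives the supremum bound, and that bound also removes the truncation.

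\item Second, we do not use independence between the sampling times of one subject. This matters because the original design assumptions, read literally, are compatible only when $T$ is bounded. Ours contain them and also admit dense designs. We also reduce the prefactors in the supremum norm. See Remarks~\ref{rmk:assumptions} and~\ref{rmk:compare}.

\item Third, we show that the original $L_2$ statements, and one borderline case of the uniform rate, are false for extremely small bandwidths. We prove them under the mild condition \eqref{eq:band} below, and without that condition for a clipped estimator. See Proposition~\ref{prop:counter} and Remark~\ref{rmk:clip}.
\end{itemize}

The ingredients are known, and the simplification lies in how they are combined. Bounding a subject's contribution through convexity and a count of its nearby times is taken from \citet{guo2025}. Subject-level moment bounds of a similar shape appear in \citet{petersen2024}, and Bernstein's inequality is applied over subjects or clusters by \citet{li2010} and \citet{shimizu2024}. Bracketing is classical \citep[Chapter~19]{vdv1998}, as is the bias argument by reproduction of polynomials \citep[Section~1.6]{tsybakov2009}. Our truncation is related to the safeguarded local polynomial estimator of \citet{audibert2007}, but it acts on the error inside the proof and leaves the estimator unchanged. The counterexample exploits the instability of local linear fits described by \citet{seifert1996}.

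\medskip\noindent{\bf Outline of the paper}.
Section~\ref{sec:method} writes the two estimators in a common form, and Section~\ref{sec:theory} states the results. Appendix~\ref{app:proofs} contains the entire proof of the theorems. Appendix~\ref{app:claims}, on which that proof does not depend, compares the assumptions and gives the counterexample.

\medskip\noindent{\bf Notation}.
Let $[q]=\{1,\dots,q\}$, let $\wedge$ and $\vee$ denote minimum and maximum, and let $I(\cdot)$ be the indicator function. For a vector $x$, $|x|$ is its largest absolute entry. The norm of $L_2([0,1]^d)$ is $\|\cdot\|_2$, which for $d=2$ is the Hilbert--Schmidt norm. The letters $c$ and $C$ stand for positive constants that may change from line to line and depend only on the constant $C_0$ and the kernel $K$ in our assumptions. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constant factors.

\section{Methodology}\label{sec:method}

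Let $(X_{i1},\dots,X_{ip})$, $i\in[n]$, be independent copies of a jointly measurable process on $[0,1]$, with mean functions $\mu_j$ and covariance functions $\Sigma_{jk}$. We observe
\[
Y_{ijt}=X_{ij}(U_{ijt})+\varepsilon_{ijt},\qquad t\in[T_{ij}],
\]
at random times $U_{ijt}$. As in the theory of \citet{guo2025}, the means are treated as known when a covariance is estimated.

We call each $\mu_j$ and each $\Sigma_{jk}$ a \emph{component} and denote it by $f$. For a given component, subject $i$ supplies locations $V_{ia}\in[0,1]^d$ and responses $Z_{ia}$ as follows.
\begin{itemize}
\item If $f=\mu_j$, then $d=1$, $a=t\in[T_{ij}]$, $V_{ia}=U_{ijt}$ and $Z_{ia}=Y_{ijt}$.
\item If $f=\Sigma_{jk}$, then $d=2$, $a=(t,s)\in[T_{ij}]\times[T_{ik}]$ with $t\ne s$ when $j=k$, and
\[
V_{ia}=(U_{ijt},U_{iks}),\qquad Z_{ia}=\{Y_{ijt}-\mu_j(U_{ijt})\}\{Y_{iks}-\mu_k(U_{iks})\}.
\]
\end{itemize}
Let $N\ge1$ be the number of pairs $(i,a)$. The component has a bandwidth $h$ and deterministic weights $w_i\ge0$ with $\sum_{i,a}w_i=1$. Its average sampling frequency and effective sample size are
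\[
\bar T=(N/n)^{1/d},\qquad \gamma=n(1\wedge\bar Th)^d=n\wedge Nh^d.
\]
Thus $\gamma$ is the quantity that \citet{guo2025} call $\gamma_{n,T,h,j}$ for a mean and $\nu_{n,T,h,jk}$ for a covariance.

For $x\in\mathbb R^d$, put $\phi(x)=(1,x^\T)^\T$ and $\cK(x)=\prod_{l=1}^dK(x_l)$. Write $x_{ia}=(V_{ia}-u)/h$. The local linear estimator $\hat f(u)$ is the first coordinate of the minimizer over $\beta$ of $\sum_{i,a}w_i\cK(x_{ia})\{Z_{ia}-\phi(x_{ia})^\T\beta\}^2$. With
\[
\widehat S(u)=h^{-d}\sum_{i,a}w_i\cK(x_{ia})\phi(x_{ia})\phi(x_{ia})^\T,\qquad
\widehat R(u)=h^{-d}\sum_{i,a}w_i\cK(x_{ia})\phi(x_{ia})Z_{ia},
\]
their expectations $S(u)$ and $R(u)$, and $e_0=(1,0,\dots,0)^\T$, the estimator and its deterministic center are
\[
\hat f(u)=e_0^\T\widehat S(u)^{-1}\widehat R(u),\qquad \tilde f(u)=e_0^\T S(u)^{-1}R(u).
\]
This is the center used by \citet{guo2025}. Where $\widehat S(u)$ is singular we count the error as infinite, so our bounds hold however the estimator is defined there.

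\section{Theory}\label{sec:theory}

The following assumptions are imposed on every component, with one constant $C_0$.

\begin{assumption}\label{as:tail}
The data of different subjects are independent. The curves, the times and the errors form three independent families, and the errors are centered and uncorrelated. Moreover $|\mu_j|\le C_0$, and $\E\exp(\lambda\xi)\le\exp(C_0\lambda^2)$ for all $\lambda\in\mathbb R$, both for $\xi=\varepsilon_{ijt}$ and, at almost every $u$, for $\xi=X_{ij}(u)-\mu_j(u)$.
\end{assumption}

\begin{assumption}\label{as:weight}
$\max_{i,j}T_{ij}\le C_0(1\vee\min_{i,j}T_{ij})$ and $\max_iw_i\le C_0/N$.
\end{assumption}

\begin{assumption}\label{as:design}
(i) Each $V_{ia}$ has a density on $[0,1]^d$ with values in $[C_0^{-1},C_0]$. (ii) If $[0,1]$ is cut into $\widetilde T_j=\max_iT_{ij}$ equal bins, then almost surely no bin contains more than $C_0$ of the times of any one curve $X_{ij}$.
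\end{assumption}

\begin{assumption}\label{as:kernel}
$K$ is a symmetric probability density that vanishes outside $[-1,1]$ and is Lipschitz on $[-1,1]$, and $0<h\le1/2$.
\end{assumption}

\begin{assumption}\label{as:smooth}
$f$ is twice differentiable, with second-order partial derivatives bounded by $C_0$.
\end{assumption}

\begin{remark}\label{rmk:assumptions}
These assumptions follow from those of \citet{guo2025} together with three conventions that their proofs use tacitly: the means and variances are bounded uniformly in $j$, the weights are $O(1/N)$ in the sparse design as well as the dense one, and the bandwidth is small relative to the domain. See Appendix~\ref{app:implied}.

In place of Assumption~\ref{as:design}(i), they require all times to be independent and identically distributed. All times of a curve then fall in one bin with positive probability, so their bin condition, which is our Assumption~\ref{as:design}(ii), forces $T_{ij}\le C_0$. A natural reading for dense designs is that the times are drawn independently and then conditioned on the bin condition. Appendix~\ref{app:dense} shows that this design satisfies Assumption~\ref{as:design} for arbitrarily large $T_{ij}$, provided the bin capacity is a large enough constant.
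\end{remark}

\begin{theorem}\label{thm:conc}
Under Assumptions~\ref{as:tail}--\ref{as:kernel} there are positive constants $c_1,c_2,c_3$, depending only on $C_0$ and $K$, such that for every component and every $\delta\in(0,1]$,
\begin{align}
\pr\big(\|\hat f-\tilde f\|_2\ge\delta\big)&\le c_2\exp(-c_1\gamma\delta^2)+c_2h^{-d}\exp(-c_1\gamma),\label{eq:L2}\\
\pr\Big\{\sup_u|\hat f(u)-\tilde f(u)|\ge\delta\Big\}&\le c_2\,(\gamma^{1/2}/h)^{d}\exp(-c_1\gamma\delta^2).\label{eq:sup}
\end{align}
The last term of \eqref{eq:L2} can be deleted if
\begin{equation}\label{eq:band}
\gamma\ge c_3\log(1/h).
\end{equation}
At every continuity point $u$ of $f$, $\tilde f(u)\to f(u)$ as $h\to0$.
\end{theorem}

In the next theorem, maxima and minima run over the $p$ means if $d=1$ and over the $p^2$ covariances if $d=2$.

\begin{theorem}\label{thm:rate}
Let Assumptions~\ref{as:tail}--\ref{as:smooth} and \eqref{eq:band} hold for these components, and let $\log p/\gamma_{\min}\to0$ as $n,p\to\infty$. Then
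\begin{equation}\label{eq:rateL2}
\max_f\|\hat f-f\|_2=O_P\bigg\{\Big(\frac{\log p}{\gamma_{\min}}\Big)^{1/2}+h_{\max}^2\bigg\}.
\end{equation}
If also $h_{\min}\gtrsim n^{-\kappa}$ for some fixed $\kappa>0$, then
\begin{equation}\label{eq:ratesup}
\max_f\sup_u|\hat f(u)-f(u)|=O_P\bigg[\Big\{\frac{\log(p\vee n)}{\gamma_{\min}}\Big\}^{1/2}+h_{\max}^2\bigg].
\end{equation}
\end{theorem}

\begin{remark}\label{rmk:compare}
The cases $d=1$ and $d=2$ give the four theorems of \citet{guo2025}. Inequality \eqref{eq:sup} does not need \eqref{eq:band}, and it improves their prefactors $(n^{\epsilon}\gamma)^{1/2}h^{-2}$ and $n^{\epsilon}\gamma h^{-6}$ to $\gamma^{1/2}h^{-1}$ and $\gamma h^{-2}$. Their hypothesis $h_{\min}\asymp\{\log(p\vee n)/n\}^{\kappa}$, with $\kappa\in(0,1/2]$, implies $h_{\min}\gtrsim n^{-\kappa}$. In that case $\log(1/h)\lesssim\log n$, so \eqref{eq:band} is automatic for large $n$ whenever the rate in \eqref{eq:ratesup} tends to zero.
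\end{remark}

Condition \eqref{eq:band} does not appear in the original statements. The following example, which meets all the original assumptions, shows that it cannot be dropped. It also shows that $\log(1/h)$ cannot be replaced by a function of smaller order.

\begin{proposition}\label{prop:counter}
Take $X_{ij}\equiv0$, $T_{ij}=2$, independent uniform times, independent standard normal errors, equal weights and the Epanechnikov kernel. Let $f$ be a mean or a cross-covariance, so that $f=\tilde f=0$. If $h\to0$ and $1\le\gamma\le\log(1/h)/100$, then the integral of $\hat f^2$ over the set where $\widehat S$ is invertible tends to infinity in probability.
\end{proposition}

Letting $\gamma\to\infty$ in this example contradicts \eqref{eq:L2} without its last term. If in addition $p\to\infty$ with $\log p=o(\gamma)$, then \eqref{eq:rateL2} fails. With $d=2$ and $h^2=\log n/(1000n)$, which is the borderline case $\kappa=1/2$, so does \eqref{eq:ratesup}.

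\begin{remark}\label{rmk:clip}
The failure comes from a few very large fitted values. The proof shows that $|\tilde f|\le B$ for a constant $B\ge1$. Clip $\hat f$ to $[-B,B]$, and set it to zero where $\widehat S$ is singular. The distance of this estimator from $\tilde f$ is at most $2B$ times the truncated error $r$ of Appendix~\ref{app:proofs}. By \eqref{eq:rL2} and \eqref{eq:rsup}, it satisfies \eqref{eq:L2} without the last term, as well as \eqref{eq:sup}, \eqref{eq:rateL2} and \eqref{eq:ratesup}, with no need for \eqref{eq:band}.
\end{remark}

\begin{remark}\label{rmk:phase}
The phase transitions of \citet{guo2025} are unaffected. Suppose that $\bar T\ge1$ and $h$ have common orders across the components. If $\bar T\lesssim(n/\log p)^{1/4}$, then $h\asymp\{\log p/(n\bar T^d)\}^{1/(4+d)}$ turns \eqref{eq:rateL2} into the sparse or semi-dense rate $\{\log p/(n\bar T^d)\}^{2/(4+d)}$. If $\bar T\gtrsim(n/\log p)^{1/4}$, then $h\asymp(\log p/n)^{1/4}$ gives the ultra-dense rate $(\log p/n)^{1/2}$. In both cases $h\gtrsim n^{-1/4}$ and $\gamma\gtrsim n^{1/2}$, so \eqref{eq:band} holds for large $n$.
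\end{remark}

\appendix
\numberwithin{equation}{section}

\section{Technical Proofs}\label{app:proofs}

We use Bernstein's inequality in the following form \citep[Theorem~2.10 and Corollary~2.11]{blm2013}. If $W_1,\dots,W_n$ are independent and $\sum_i\E|W_i|^q\le q!\,vb^{q-2}/2$ for all integers $q\ge2$, then
\[
\pr\Big\{\Big|\sum_i(W_i-\E W_i)\Big|\ge\delta\Big\}\le2\exp\Big\{-\frac{\delta^2}{2(v+b\delta)}\Big\},\qquad\delta>0.
\]

\subsection{Proof of Theorem~\ref{thm:conc}}

We work with the truncated error
\[
r(u)=1\wedge|\hat f(u)-\tilde f(u)|.
\]
After dominating it by kernel averages, we bound it at a point, in $L_2$ and uniformly. The truncation is removed at the end.

\subsubsection{Definition and Decomposition}

Let $\cD$ be the collection of all sampling times. Given $\cD$, each $Y_{ijt}-\mu_j(U_{ijt})$ is sub-Gaussian, so its moment of order $2q$ is at most $q!\,C^q$. Assumption~\ref{as:tail} and the Cauchy--Schwarz inequality therefore give
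\begin{equation}\label{eq:Z}
\E(Z_{ia}\mid\cD)=f(V_{ia}),\qquad \E(|Z_{ia}|^q\mid\cD)\le q!\,C^q,\quad q=1,2,\dots.
\end{equation}
For a function $g$ on $\mathbb R^d$, and for $\zeta_{ia}$ equal to $1$, to $Z_{ia}$ or to $|Z_{ia}|$, define
\[
F_{g,\zeta}(u)=h^{-d}\sum_{i,a}w_i\,\zeta_{ia}\,g\{(V_{ia}-u)/h\}.
\]
The entries of $\widehat S$ and $\widehat R$, at most twelve in all, have this form, with $g$ bounded and Lipschitz on $[-1,1]^d$ and zero elsewhere. By \eqref{eq:Z} and Assumption~\ref{as:design}(i),
\begin{equation}\label{eq:mass}
\E F_{|g|,|\zeta|}(u)\le C\int|g|.
\end{equation}

Let $\pi$ be the sum over $(i,a)$ of $w_i$ times the density of $V_{ia}$. It lies in $[C_0^{-1},C_0]$ on $[0,1]^d$ and vanishes elsewhere, and
\begin{equation}\label{eq:SR}
S(u)=\int\cK(x)\phi(x)\phi(x)^\T\pi(u+hx)\,dx,\qquad R(u)=\int\cK(x)\phi(x)\,(f\pi)(u+hx)\,dx.
\end{equation}
Since $h\le1/2$, we have $u+hQ\subset[0,1]^d$ for one of the $2^d$ products $Q$ of the intervals $[0,1]$ and $[-1,0]$. Hence $\beta^\T S(u)\beta\ge C_0^{-1}\int_Q\cK\,(\phi^\T\beta)^2$. Each of these $2^d$ quadratic forms is positive definite, because $\int_Q\cK=2^{-d}$ and a nonzero affine function vanishes only on a null set. Thus the eigenvalues of $S(u)$ are at least a constant $\lambda_0>0$. By \eqref{eq:mass}, $\tilde\beta=S^{-1}R$ satisfies $|\tilde\beta|\le C$.

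Let $\Delta(u)$ be the largest absolute entry of $\widehat S(u)-S(u)$ and $\widehat R(u)-R(u)$. For every realization of the data,
\begin{equation}\label{eq:key}
r(u)\le C\Delta(u).
\end{equation}
This is trivial if $\Delta(u)\ge\lambda_0/6$, since $r\le1$. Otherwise the eigenvalues of $\widehat S(u)$ are at least $\lambda_0-3\Delta(u)\ge\lambda_0/2$, and \eqref{eq:key} follows from the identity
\[
\widehat S^{-1}\widehat R-\tilde\beta=\widehat S^{-1}\{(\widehat R-R)-(\widehat S-S)\tilde\beta\}.
\]

\subsubsection{Local Concentration Inequality}

Let $|g|\le C$, with $g=0$ outside $[-2,2]^d$, and fix $u$. Write $F_{g,\zeta}(u)=\sum_iW_i$ and $F_{|g|,1}(u)=\sum_is_i$, where $W_i$ and $s_i$ collect the terms of subject $i$. The $W_i$ are independent.

An interval of length $4h$ is covered by at most $4h\widetilde T_j+2$ bins. Also $\widetilde T_j\le C_0(1+\bar T)$, by Assumption~\ref{as:weight} and the inequality $\bar T\ge\min_{i,j}T_{ij}-1$. Such an interval therefore contains at most $C(1\vee\bar Th)$ times of any one curve. Together with $w_i\le C_0/(n\bar T^d)$ and \eqref{eq:mass}, this yields
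\[
s_i\le\frac{C(1\vee\bar Th)^d}{n\bar T^dh^d}=\frac C\gamma,\qquad \sum_i\E s_i\le C.
\]
Minkowski's inequality conditionally on $\cD$, with \eqref{eq:Z}, now gives
\[
\sum_i\E|W_i|^q\le q!\,C^q\sum_i\E s_i^q\le q!\,(C/\gamma)^{q-1},\qquad q\ge2.
\]
Bernstein's inequality applies with $v$ and $b$ of order $1/\gamma$, so
\begin{equation}\label{eq:bern}
\pr\{|F_{g,\zeta}(u)-\E F_{g,\zeta}(u)|\ge\delta\}\le2\exp(-c\gamma\delta^2),\qquad0<\delta\le1.
\end{equation}
By \eqref{eq:key}, and because $r\le1$,
\begin{equation}\label{eq:rlocal}
\pr\{r(u)\ge\delta\}\le24\exp(-c\gamma\delta^2)\qquad\text{for all }\delta>0.
\end{equation}

\subsubsection{Concentration Inequality in $L_2$ Norm}

With $c$ as in \eqref{eq:rlocal}, integration of the tail gives $\E\exp\{c\gamma r(u)^2/2\}\le1+24\int_0^\infty e^{t-2t}\,dt=25$. By Jensen's inequality on $[0,1]^d$,
\[
\E\exp(c\gamma\|r\|_2^2/2)\le\int\E\exp\{c\gamma r(u)^2/2\}\,du\le25.
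\]
Markov's inequality then gives
\begin{equation}\label{eq:rL2}
\pr(\|r\|_2\ge\delta)\le25\exp(-c\gamma\delta^2/2)\qquad\text{for all }\delta>0.
\end{equation}

\subsubsection{Concentration Inequality in Supremum Norm}

For $\eta\in(0,1]$, put
\[
\omega(x)=\eta\,I(|x|\le2)+I(1-\eta\le|x|\le1+\eta),\qquad\text{so that}\quad\int\omega\le C\eta.
\]
Let $F_{g,\zeta}$ be an entry of $\widehat S$ or $\widehat R$. Then $|g(x+y)-g(x)|\le C\omega(x)$ whenever $|y|\le\eta$. Indeed, both arguments lie in $[-1,1]^d$ if $|x|<1-\eta$, both lie outside it if $|x|>1+\eta$, and in the remaining case we use that $g$ is bounded. Consequently
\begin{equation}\label{eq:bracket}
|F_{g,\zeta}(u)-F_{g,\zeta}(u_0)|\le CF_{\omega,|\zeta|}(u_0)\qquad\text{if }|u-u_0|\le\eta h.
\end{equation}
By \eqref{eq:mass}, the right side has expectation at most $C\eta$.

Choose a grid of at most $\{2/(\eta h)\}^d$ points $u_0$ such that every $u\in[0,1]^d$ is within $\eta h$ of one of them. By \eqref{eq:bern}, outside an event of probability $C(\eta h)^{-d}\exp(-c\gamma\eta^2)$, all the averages $F_{g,\zeta}(u_0)$ and $F_{\omega,|\zeta|}(u_0)$ are within $\eta$ of their expectations. In that case \eqref{eq:bracket} shows that both $F_{g,\zeta}$ and $\E F_{g,\zeta}$ change by at most $C\eta$ between $u$ and its grid point. Hence $\sup_u\Delta(u)\le C\eta$, and \eqref{eq:key} gives $\sup_ur(u)\le C_1\eta$ for a constant $C_1\ge1$. For $\delta\le1$, the choice $\eta=\delta/(2C_1)$ yields
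\begin{equation}\label{eq:rsup}
\pr\Big\{\sup_ur(u)\ge\delta\Big\}\le C(h\delta)^{-d}\exp(-c\gamma\delta^2).
\end{equation}
For $\delta>1$ this is trivial.

\subsubsection{Removal of the Truncation}

For $\delta\le1$, the left sides of \eqref{eq:sup} and \eqref{eq:rsup} are equal. If $\gamma\delta^2\ge1$, then $\delta^{-1}\le\gamma^{1/2}$ and \eqref{eq:sup} follows. If $\gamma\delta^2<1$, the right side of \eqref{eq:sup} is at least one once $c_2\ge e^{c_1}$, because $\gamma=n\wedge Nh^d\ge h^2$.

By \eqref{eq:rsup} with $\delta=1$,
\begin{equation}\label{eq:inactive}
\pr\big\{r(u)\ne|\hat f(u)-\tilde f(u)|\text{ for some }u\big\}\le Ch^{-d}\exp(-c\gamma).
\end{equation}
Adding this to \eqref{eq:rL2} proves \eqref{eq:L2}. Under \eqref{eq:band} with $c_3=4/c$, the right side of \eqref{eq:inactive} is at most $C\exp(-c\gamma/2)$, and the first term of \eqref{eq:L2} absorbs it.

Finally, let $\ell$ be an affine function with $\ell(u)=f(u)$. Then $\ell(u+hx)=\phi(x)^\T\beta$ for a vector $\beta$ with first coordinate $f(u)$. Thus $\tilde f(u)-f(u)=e_0^\T S^{-1}(R-S\beta)$, and \eqref{eq:SR} gives
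\begin{equation}\label{eq:bias}
|\tilde f(u)-f(u)|\le C\sup\{|f(v)-\ell(v)|:v\in[0,1]^d,\ |v-u|\le h\}.
\end{equation}
Taking $\ell$ constant proves the last assertion of the theorem. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:rate}}

With $\ell$ the first-order Taylor polynomial of $f$ at $u$, \eqref{eq:bias} gives $\sup_u|\tilde f(u)-f(u)|\le Ch^2$. By \eqref{eq:inactive} and \eqref{eq:band}, we have $|\hat f-\tilde f|=r$ for all $p^d$ components, except with probability $Cp^d\exp(-c\gamma_{\min})\to0$. It remains to bound $r$.

At $\delta=M(\log p/\gamma_{\min})^{1/2}$, the bounds \eqref{eq:rL2} sum over the components to at most $25p^{d-cM^2}$. This tends to zero for a large constant $M$, which proves \eqref{eq:rateL2}.

At $\delta=M\{\log(p\vee n)/\gamma_{\min}\}^{1/2}$, we have $\delta\ge n^{-1/2}$ and hence $(h\delta)^{-d}\lesssim n^{d(\kappa+1/2)}$. The bounds \eqref{eq:rsup} therefore sum to $O\{(p\vee n)^{d(\kappa+3/2)-cM^2}\}$. This also tends to zero for large $M$, which proves \eqref{eq:ratesup}. \hfill$\blacksquare$

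\section{Verification of the Claims in Section~\ref{sec:theory}}\label{app:claims}

\subsection{The Original Assumptions}\label{app:implied}

Assumption~1 of \citet{guo2025} requires sub-Gaussian errors and, for some constant $A$,
\[
\E\exp\langle x,X_{ij}-\mu_j\rangle\le\exp\{A\langle x,\Sigma_{jj}(x)\rangle\},\qquad x\in L_2([0,1]).
\]
Let $x$ equal $\lambda/(2\eta)$ on $[u-\eta,u+\eta]$ and zero elsewhere. The right side is then at most $\exp\{A\lambda^2\sup_v\Sigma_{jj}(v,v)\}$. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $u$ the local averages of $X_{ij}-\mu_j$ converge almost surely to its value at $u$ as $\eta\to0$. Fatou's lemma gives the pointwise bound in our Assumption~\ref{as:tail}.

Their Assumption~2 makes the $T_{ij}$ either bounded or of comparable size, which gives the first part of our Assumption~\ref{as:weight}. Comparable weights with $\sum_{i,a}w_i=1$ are $O(1/N)$, which is the second part. Their model and their Assumption~4 give our independence requirements and Assumption~\ref{as:design}(i). Their Assumptions~5, 6 and~7 correspond to our Assumptions~\ref{as:design}(ii), \ref{as:kernel} and~\ref{as:smooth}.

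\subsection{Dense Designs}\label{app:dense}

Draw all times independently from a density $f_U$ with $0<m\le f_U\le M$. Condition on the event that no bin contains more than $J$ times of any one curve, where $J\ge1+16M^2/m^2$ is a fixed integer. The times of different curves remain independent, and a curve with a single time is unaffected. It therefore suffices to bound above and below the joint density of two times of the same curve.

Fix the other times of that curve, and call a bin \emph{free} if it contains at most $J-2$ of them. At most $T_{ij}/(J-1)\le\widetilde T_j/2$ bins are not free, so the free bins have total length at least $1/2$. The conditional density of the two remaining times is $f_U(u)f_U(v)/z$ on the set of admissible pairs. That set contains all pairs in free bins, so $m^2/4\le z\le1$. The joint density is thus at most $4M^2/m^2$.

It follows that the expected number of times of the curve in any bin is at most $4M^2/m^2$. By Markov's inequality, a given bin is free with probability at least $3/4$. The bins containing $u$ and $v$ are then both free with probability at least $1/2$, so the joint density at $(u,v)$ is at least $m^2/2$.

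\subsection{Proof of Proposition~\ref{prop:counter}}

Here $\gamma=n(2h)^d$. Put $\epsilon=h^{3d/4}$, and lay out a grid of $\lfloor1/(3h)\rfloor^d$ disjoint cubic cells of side $3h$ in $[0,1]^d$. The \emph{core} of a cell is the concentric cube of side $h/2$. The \emph{first location} of a subject is the one with $a=1$ or $a=(1,1)$. Call a cell \emph{bad} if the following conditions hold.
\begin{itemize}
\item The only locations in the cell are the first locations $V_1,\dots,V_{d+1}$ of $d+1$ subjects, listed in the order of the subjects, and these lie in the core.
\item The point $V_{d+1}$ is within Euclidean distance $\epsilon h$ of the convex hull of $V_1,\dots,V_d$.
\item The corresponding responses satisfy $Z_1,\dots,Z_d\le0$ and $Z_{d+1}\ge1$.
\end{itemize}
These $d+1$ points are almost surely affinely independent. For $u$ in the core of a bad cell, they are exactly the points with positive kernel weight. Hence $\widehat S(u)$ is invertible, and $\hat f$ agrees on the core with their affine interpolant. The gradient of this interpolant has length at least $1/(\epsilon h)$, so
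\[
\int_{\text{core}}\hat f^2\ge\frac{(h/2)^{d+2}}{12(\epsilon h)^2}\ge ch^{-d/2}\to\infty.
\]
It remains to show that a bad cell exists with probability tending to one.

Let $\rho$ be the probability that $d+1$ given subjects, considered alone, make a given cell bad. For small $h$ we have $\rho\ge c\epsilon h^{d(d+1)}$. To see this, place $V_1,\dots,V_d$ in the core, at least $h/4$ apart if $d=2$. This leaves a region of volume at least $c\epsilon h^d$ for $V_{d+1}$. Independently of these positions, with probability bounded below, the responses meet their conditions and all second times avoid the corresponding sides of the cell.

Let $b\le(6h)^d$ be the probability that one subject has a location in a given cell. Both $\rho$ and $b$ are the same for all cells, and $(1-b)^n\ge e^{-2nb}\ge e^{-18\gamma}\ge h^{0.18}$. Since $nh^d\ge1/4$, a cell is bad with probability
\[
\theta=\binom n{d+1}\rho\,(1-b)^{n-d-1}\ge c\epsilon h^{0.18}.
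\]
The number $H$ of bad cells therefore satisfies $\E H\ge ch^{0.18-d/4}\to\infty$.

For one subject to have locations in two given cells, at least $d+1$ of its times must fall in prescribed intervals of length $3h$. This has probability at most $Ch^{d+1}$. Two bad cells use disjoint sets of subjects, so two given cells are both bad with probability at most
\[
\binom n{d+1}^2\rho^2\,(1-2b+Ch^{d+1})^{n-2d-2}\le\{1+o(1)\}\theta^2,
\]
where we used $1-2b\le(1-b)^2$, $b\to0$ and $nh^{d+1}\le\gamma h\to0$. Chebyshev's inequality gives $\pr(H=0)\le1/\E H+o(1)\to0$. \hfill$\blacksquare$

\end{document}
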